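# Confidence Sets with Several Endogenous Regressors: Geometry and Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the confidence sets of the Lagrange multiplier (LM) and conditional likelihood ratio (CLR) tests in the homoskedastic instrumental variables model with any number $p$ of endogenous regressors. Such characterizations were previously available only for $p=1$. With more regressors, these sets are approximated by grids or by local optimization.

The LM set is a one-parameter union of quadrics, and we count its components exactly. The LM set for one coefficient has at most $p+2$ intervals. Their endpoints are roots of a single polynomial of degree at most $8p-4$ and can be computed in time polynomial in $p$.

The CLR set is star-shaped around the limited information maximum likelihood estimator and has one of $p+1$ topological types. Each boundary point solves a monotone scalar equation. The set need not be convex, but its projection on any coefficient is an interval, two rays, or the whole line. We also prove that the CLR critical value function is convex and give its conditional distribution as a finite chi-square mixture when the degree of overidentification is even.

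## 1 Introduction

When instruments may be weak, valid confidence sets are obtained by inverting tests whose size does not depend on instrument strength. These sets must sometimes be unbounded (Dufour, 1997), and they can be disconnected. With one endogenous regressor their possible shapes are known, and fast algorithms recover them. With several, the researcher faces a search over an unbounded multidimensional space, with little guidance about what the search should find.

Consider the linear instrumental variables (IV) model
$$
y_1=Y_2\beta+u,\qquad Y_2=Z\Pi+V_2 .
$$
Here $Y_2$ contains $p$ endogenous regressors, $Z$ contains $k>p$ instruments, and exogenous covariates have been partialled out. The reduced-form errors are homoskedastic with covariance matrix $\Omega$. Inference is based on the $k\times(p+1)$ matrix
$$
R=(Z'Z)^{-1/2}Z'[y_1,\,Y_2].
$$

Three tests are standard: the AR test of Anderson and Rubin (1949), the LM test of Kleibergen (2002), and the CLR test of Moreira (2003). Dufour and Taamouti (2005) show that AR sets are quadrics and project them in closed form. Mikusheva (2010) describes the LM and CLR sets and inverts both tests when $p=1$. Moreira and Schlemper (2026) invert robust tests for $p=1$ under heteroskedastic and autocorrelated errors.

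Much less is known when $p\ge2$. Kleibergen (2007) bounds the conditional distribution of the likelihood ratio statistic. Hillier (2009) obtains analytic results for $p=2$ and proposes simulation for larger $p$. Londschien (2025) represents the exact distribution through the smallest root of a random polynomial. These results evaluate the test at one point but do not describe the confidence set. For the LM test, Londschien and Bühlmann (2026) minimize the statistic over nuisance coefficients. They note that the problem is non-convex and that their algorithm is not guaranteed to find the global optimum. Gautier and Rose (2022) discuss the computational cost of inverting both tests with several regressors. To our knowledge, neither set has been characterized for $p\ge 2$.

We characterize both sets for every $p$, every $k>p$, and every level. For the LM test, the statistic is the minimum of a one-parameter family of quadratic forms. This reduces the minimization over any number of nuisance coefficients to a question about one univariate polynomial.

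For the CLR test, we follow Mikusheva (2010) in working with the conditioning statistic rather than with $\beta$. That statistic is now a vector of $p$ eigenvalues. We show that the test accepts when an increasing function of these eigenvalues exceeds a constant. We then find paths in the parameter space along which all the eigenvalues increase together.

Our results concern homoskedastic errors. The LM algorithm is exact and polynomial in $p$. For CLR projections, we obtain inner and outer bounds from one scalar equation, together with a certified method that reaches any tolerance. The cost of that method is exponential in $p$.

Section 2 gives an example. Section 3 derives the confidence regions. Section 4 develops the theory of the conditional critical value. Section 5 discusses extensions, and Section 6 concludes. Proofs are in the appendix.

## 2 Numerical Inversion: An Example

Let $p=2$, $k=4$, $\Omega=I_3$, and suppose that
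$$
R'R=\frac13\begin{pmatrix}68&34&82\\34&167&116\\82&116&143\end{pmatrix}.
$$
The eigenvalues are $1$, $25$, and $100$. The eigenvectors are proportional to $(2,1,-2)'$, $(2,-2,1)'$, and $(1,2,2)'$.

Consider testing $\beta_1=-2$ by minimizing the LM statistic over $\beta_2$. A natural starting point is the restricted limited information maximum likelihood (LIML) estimate, $\beta_2=2.5$. This point is a local minimum with value $4.56$, which exceeds the 5% critical value $3.84$. The global minimum is zero and occurs at $\beta_2=-2$. A local search therefore rejects a value that the test accepts.

Our results describe these sets without a search. The set $\{LM\le3.84\}$ has three components, because both gaps between the singular values $1,5,10$ exceed $\sqrt{3.84}$. The 95% CLR set is connected. It lies between the quadrics $\{LR\le z_-\}$ and $\{LR\le z_+\}$, where $z_-\approx6.29$ and $z_+\approx6.37$.

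## 3 Exact Confidence Regions: Derivation

We work with normal errors and known $\Omega$, so that the tests are exact. Section 5 treats estimated $\Omega$. Let
$$
\bar R=R\Omega^{-1/2},\qquad W=\bar R'\bar R .
$$
With probability one, $W$ has eigenvalues $0<\lambda_0<\dots<\lambda_p$, and we assume this throughout. Let $e_0,\dots,e_p$ be orthonormal eigenvectors. We write $q_d$ for the $(1-\alpha)$ quantile of $\chi^2_d$, where $0<\alpha<1$.

**The parameter space.** We represent a hypothesized value $\beta$ by the unit vector $b$ proportional to $\Omega^{1/2}(1,-\beta')'$, and write $b_j=e_j'b$. All statistics depend only on the line through $b$, so we also evaluate them at vectors of any nonzero length. These lines form the real projective space $\mathbb P$, which is compact. The point $e_0$ represents the LIML estimator.

Let $\theta=a'\beta$, with $a\ne0$, be a coefficient of interest. Set $n_0=\Omega^{-1/2}(1,0')'$ and $n_1=\Omega^{-1/2}(0,a')'$, and define
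$$
H_\theta=\{b:(\theta n_0+n_1)'b=0\},\qquad H_\infty=\{b:n_0'b=0\}.
$$
Points outside $H_\infty$ correspond to finite $\beta$. The finite points of $H_\theta$ are those with $a'\beta=\theta$, and they are dense in $H_\theta$.

**The statistics.** Complete $b$ to an orthogonal matrix $[b,O_b]$, and set $S=\bar Rb$ and $T=\bar RO_b$. Under the null, $S\sim N(0,I_k)$ is independent of $T$. The three statistics are
$$
AR(b)=b'Wb,\qquad LM(b)=S'T(T'T)^{-1}T'S,\qquad LR(b)=b'Wb-\lambda_0 .
$$

### 3.1 The LM Confidence Region

The Gram matrix of $[S,T]$ is $W$ written in the basis $[b,O_b]$. The first diagonal entry of its inverse is therefore $b'W^{-1}b$. By partitioned inversion, this entry also equals $1/(S'S-LM)$. Hence
$$
LM(b)=b'Wb-\frac1{b'W^{-1}b}=\min_{s\in\mathbb R}\ b'(W-sI)^2W^{-1}b. \tag{1}
$$

Fix a critical value $\tau>0$, and let $\mathcal L=\{b:LM(b)\le\tau\}$. By (1),
$$
\mathcal L=\bigcup_{s\in\mathbb R}\{b:b'D(s)b\le0\},\qquad D(s)=W-(2s+\tau)I+s^2W^{-1}. \tag{2}
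$$
The set for a single coefficient is
$$
\Theta_{LM}=\Big\{\theta:\ \inf_{a'\beta=\theta}LM\le\tau\Big\}=\{\theta:H_\theta\cap\mathcal L\neq\emptyset\}.
$$
The choice $\tau=q_p$ gives projection inference. The choice $\tau=q_1$ inverts the subvector test of Londschien and Bühlmann (2026), who study its size. Finally, define
$$
f(s,\theta)=(\theta,a')\,\operatorname{adj}\!\big[R'R-(2s+\tau)\Omega+s^2\,\Omega(R'R)^{-1}\Omega\big]\,(\theta,a')',
$$
where $\operatorname{adj}$ denotes the adjugate matrix.

**Theorem 1.**

(a) *The number of connected components of $\mathcal L$ in $\mathbb P$ is*
$$
1+\#\big\{j\ge1:\sqrt{\lambda_j}-\sqrt{\lambda_{j-1}}>\sqrt\tau\big\}.
$$

(b) *A subspace with basis matrix $O$ meets $\mathcal L$ if and only if the polynomial $\det(O'D(s)O)$ has a real root. In particular, $\theta\in\Theta_{LM}$ if and only if $f(\cdot,\theta)$ has a real root.*

(c) *If $\sqrt{\lambda_j}-\sqrt{\lambda_{j-1}}\le\sqrt\tau$ for some $j$, then $\Theta_{LM}=\mathbb R$. In all cases $\Theta_{LM}$ is a union of at most $p+2$ intervals, and this bound is attained.*

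(d) *The finite endpoints of $\Theta_{LM}$ are real roots of the discriminant of $f$ with respect to $s$, which has degree at most $8p-4$ in $\theta$. If the discriminant vanishes identically, the same holds with $f$ replaced by its square-free part.*

The theorem yields an exact algorithm. As in Moreira and Schlemper (2026), we list the candidate boundary points and then classify the intervals between them.

1. Compute $f$ and its discriminant.
2. Isolate the real roots of the discriminant.
3. At each root, and at one point of each remaining interval, check whether $f(\cdot,\theta)$ has a real root.

These steps require only determinants, polynomial greatest common divisors, root isolation, and sign determination. For rational inputs they take time polynomial in $p$ and the input length (Basu, Pollack and Roy, 2006). Part (b) also decides any hypothesis with several linear restrictions.

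### 3.2 The CLR Confidence Region

Let $\mu_1(b)\le\dots\le\mu_p(b)$ be the eigenvalues of $T'T$. Interlacing and a comparison of traces give
$$
\lambda_{i-1}\le\mu_i(b)\le\lambda_i,\qquad LR(b)=\sum_{i=1}^p\big(\lambda_i-\mu_i(b)\big). \tag{3}
$$

For a symmetric $k\times k$ matrix $A$, let $\Lambda(A)$ be the sum of its $p$ largest eigenvalues. Since $\bar R\bar R'=SS'+TT'$, equation (3) implies
$$
LR=\Lambda(SS'+TT')-\operatorname{tr}(TT').
$$
For symmetric $M$, let $c(M)$ be the $(1-\alpha)$ quantile of $\Lambda(\xi\xi'+M)$, where $\xi\sim N(0,I_k)$. This quantile depends only on the eigenvalues of $M$. We write $c(\mu)$ when $M=\operatorname{diag}(\mu_1,\dots,\mu_p,0,\dots,0)$.

The conditional critical value of $LR$ is $\kappa(\mu)=c(\mu)-\sum_i\mu_i$. The CLR set is therefore $\mathcal C=\{b:\psi(b)\ge0\}$, where
$$
\psi(b)=\kappa(\mu(b))-LR(b)=c(\mu(b))-(\lambda_1+\dots+\lambda_p). \tag{4}
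$$
The last term does not depend on $b$. The hypothesized value enters only through $c$, which Section 4 shows to be increasing and convex.

Let $\psi_j=\psi(e_j)$. To compute $\psi_j$, we evaluate $c$ at the eigenvalues of $W$ other than $\lambda_j$.

**Theorem 2.** *We have $\psi_0>0$ and $\psi_0>\psi_1>\dots>\psi_p$. With probability one, no $\psi_j$ is zero. In that event, let $r$ be the largest index with $\psi_r>0$.*

(a) *If $r=p$, then $\mathcal C=\mathbb P$.*

(b) *If $r<p$, let $E_-=\operatorname{span}(e_0,\dots,e_r)$ and $E_+=\operatorname{span}(e_{r+1},\dots,e_p)$. For unit vectors $b_\pm\in E_\pm$, the function $t\mapsto\psi(b_-+tb_+)$ is strictly decreasing on $[0,\infty)$. It has a unique zero $\rho(b_-,b_+)>0$, which is continuous in $(b_-,b_+)$, and*
$$
\mathcal C=\{b_-+tb_+:\ 0\le t\le\rho(b_-,b_+)\}.
$$

(c) *If $r<p$ and $\lambda_r<z<\lambda_{r+1}$, a homeomorphism of $\mathbb P$ carries $\mathcal C$ onto the quadric $\{b:AR(b)\le z\}$.*

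(d) *Every projective line through $e_0$ either lies in $\mathcal C$ or meets it in a single arc containing $e_0$. Thus $\mathcal C$ is connected and star-shaped around LIML.*

Inversion now has two steps. The signs of $\psi_1,\dots,\psi_p$ determine the topological type. Bisection in $t$ then locates the unique boundary point in each direction, so no component can be missed.

When $p=1$, the CLR set is itself a quadric. This fails for larger $p$, because a bounded quadric region is convex.

**Proposition 1.** *For every $k>p\ge2$ and every $\alpha$, there is a nonempty open set of data for which the CLR set for $\beta$ is bounded and not convex.*

### 3.3 CLR Sets for a Single Coefficient

Let $\Theta_{CLR}$ be the set of values $a'\beta$ with $\beta$ in the CLR set. The three shapes that Mikusheva (2010) finds for $p=1$ remain the only ones. In this subsection we assume that no $\psi_j$ is zero.

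**Corollary 1.** *If $\psi_1>0$, then $\Theta_{CLR}=\mathbb R$ for every $a$. If $\psi_1<0$, then $\Theta_{CLR}$ is an interval, possibly unbounded, or the union of two disjoint rays.*

In the informative case $\psi_1<0$, the CLR set lies between two explicit quadrics.

**Proposition 2.** *Suppose $\psi_1<0$. Let $z_-=\kappa(\lambda_1,\dots,\lambda_p)$, and let $z_+$ be the unique solution in $(0,\lambda_1-\lambda_0)$ of*
$$
z=\kappa(\lambda_1-z,\lambda_2,\dots,\lambda_p).
$$
*Then*
$$
\{LR\le z_-\}\subseteq\mathcal C\subseteq\{LR\le z_+\},\qquad
\frac{z_+-z_-}{z_+}\le\frac{q_k-q_p}{\lambda_1-z_+}.
$$
*The outer inclusion fails for every smaller value of $z_+$.*

Both quadrics have closed-form projections (Dufour and Taamouti, 2005). One scalar equation therefore gives valid sets for all coefficients, and the inner quadric bounds how much they exceed the CLR projections. Section 4.3 reduces the remaining gap to any tolerance.

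## 4 Theory of the Conditional Critical Value

### 4.1 Monotonicity and Convexity

**Lemma 1.**

(a) *The function $c$ is convex on the symmetric matrices. For positive semidefinite $\Delta$,*
$$
0\le c(M+\Delta)-c(M)\le\operatorname{tr}\Delta .
$$
*Hence $\kappa$ is symmetric, convex, and nonincreasing and 1-Lipschitz in each coordinate.*

(b) *On $(0,\infty)^p$, $c(\mu)$ is strictly increasing in each coordinate.*

(c) *For $\mu\ge0$, we have $q_p\le\kappa(\mu)\le q_k$. The upper bound is attained if some $\mu_i=0$, and $\kappa(x,\dots,x)\to q_p$ as $x\to\infty$.*

(d) *If $p=1$, then $\kappa$ is strictly convex on $(0,\infty)$.*

That $\kappa$ is nonincreasing is familiar from Moreira (2003) and Kleibergen (2007), and Mikusheva (2010) uses (b) for $p=1$. Moreira and Schlemper (2026) check (d) numerically for up to 150 instruments. Part (d) proves it for every $k\ge2$ and every level.

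The second ingredient identifies movements of $b$ that raise all conditioning eigenvalues at once.

**Lemma 2.** *Let $g_0\ge\dots\ge g_p\ge0$, and suppose that $\tilde b=\sum_jg_jb_je_j$ is nonzero. Then $\mu_i(\tilde b)\ge\mu_i(b)$ for all $i$. Moreover, $\psi(\tilde b)>\psi(b)$ unless $\tilde b$ is proportional to $b$.*

### 4.2 The Conditional Distribution

Let $h_d$ and $G_d$ be the density and distribution function of $\chi^2_d$, and set $\nu=(k-p)/2-1$. For $v\sim N(0,I_p)$, define
$$
A=\sum_i\frac{v_i^2}{\mu_i},\qquad B_x=\sum_i\frac{v_i^2}{\mu_i-x},\qquad
w(x)=h_{k-p}(x)\prod_i\Big(1-\frac{x}{\mu_i}\Big)^{1/2}.
$$

**Proposition 3.** *Under the null, for $0<\mu_1\le\dots\le\mu_p$,*
$$
\Pr(LR\le z\mid\mu)=\int_0^{\mu_1}w(x)\,\mathbb E\big[\mathbf 1\{|v|^2\le z\}(1+A)^\nu(1+B_x)\big]\,dx .
$$
*If $k-p$ is even, this equals $\sum_{j=0}^{\nu+1}\omega_jG_{p+2j}(z)$, where*
$$
\omega_j=\int_0^{\mu_1}w(x)\Big[\tbinom{\nu}{j}\mathbb E A^j+\tbinom{\nu}{j-1}\mathbb E\big(A^{j-1}B_x\big)\Big]dx
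$$
*and terms with out-of-range binomial coefficients are omitted.*

The moments follow by differentiating, at $t=0$,
$$
\mathbb Ee^{tA}=\prod_i\Big(1-\frac{2t}{\mu_i}\Big)^{-1/2},\qquad
\mathbb E\big(e^{tA}B_x\big)=\mathbb Ee^{tA}\sum_i\frac1{(\mu_i-x)(1-2t/\mu_i)} .
$$
For even $k-p$, only one-dimensional integrals are therefore needed. For example, if $k=p+2$, the distribution function is $\omega_0G_p+(1-\omega_0)G_{p+2}$ with $\omega_0=\int_0^{\mu_1}w$. This formula gives the values in Section 2.

### 4.3 Numerical Tolerance and Coverage

Convexity allows a finite search to certify that a hypothesis is rejected. Let $H$ be a subspace of dimension $d\ge1$. Set $\bar z=\lambda_0+q_k$ and $\|b\|_W=(b'Wb)^{1/2}$. For $\varepsilon>0$, let $\mathcal N$ be a maximal subset of
$$
\mathcal E=\{b\in H:|b|=1,\ b'Wb\le\bar z\}
$$
whose points are at least $\sqrt\varepsilon$ apart in $\|\cdot\|_W$.

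**Proposition 4.** *If $H$ meets $\mathcal C$, then $\psi(b)\ge-\varepsilon$ for some $b\in\mathcal N$. The size of $\mathcal N$ satisfies*
$$
|\mathcal N|\le2d\,\big(1+2\sqrt{\bar z/\varepsilon}\big)^{d-1}.
$$
*The set $\mathcal C_\varepsilon=\{\psi\ge-\varepsilon\}$ has coverage between $1-\alpha$ and $(1-\alpha)(1+\varepsilon/q_p)^{k/2}$.*

Accept $\theta$ when some point of the net for $H_\theta$ has $\psi\ge-\varepsilon$. This rule accepts every value in $\Theta_{CLR}$, and it accepts only values whose hyperplane meets $\mathcal C_\varepsilon$. When the outer projection in Proposition 2 is bounded, Corollary 1 justifies bisection between the inner and outer endpoints. The bound on $|\mathcal N|$ does not grow with instrument strength, since $\lambda_0$ is at most the AR statistic at the true parameter.

## 5 Extensions

**Estimated covariance.** The geometric statements are deterministic in $(R,\Omega)$. They continue to hold when $\Omega$ is replaced by any positive definite estimate. If the covariance of $\operatorname{vec}(R)$ is $\Omega\otimes\Phi$, they apply after premultiplying $R$ by $\Phi^{-1/2}$.

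**Other critical values.** Theorem 2 and Corollary 1 use only that $c$ is continuous and strictly increasing in the ordered eigenvalues, and that $\kappa>0$. Two common implementations have these properties.

The first uses simulated quantiles with the same draws of $\xi$ at every $\beta$. The proof of Lemma 1(b) applies to each draw, and hence to the order statistics.

The second replaces $\kappa(\mu)$ by the bound $\kappa(\mu_1,\dots,\mu_1)$ of Kleibergen (2007). Equation (5) in the appendix shows that $x+\kappa(x,\dots,x)$ is strictly increasing, which gives the required monotonicity.

## 6 Conclusion

The LM and CLR confidence sets retain a simple structure with several endogenous regressors. Gaps between singular values determine the components of the LM set, and one univariate polynomial gives its endpoints for any coefficient. The CLR set has the topology of a quadric and one boundary point in each direction, although it need not be convex. Whether CLR projections can be computed to arbitrary accuracy in time polynomial in $p$ remains open.

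## Appendix: Proofs

We write $\iota_i$ for the $i$th coordinate vector. Let $\mathcal Z=\{b:n_0'b=n_1'b=0\}$, which is contained in every $H_\theta$. Off $\mathcal Z$, the map
$$
\vartheta(b)=-\frac{n_1'b}{n_0'b}
$$
is continuous and open, with values in the circle $\mathbb R\cup\{\infty\}$. At finite points it equals $a'\beta$.

### A.1 Proof of Theorem 1

**(a)** The eigenvalues of $D(s)$ are $d_j(s)=(\lambda_j-s)^2/\lambda_j-\tau$. Thus $d_j(s)\le0$ exactly on
$$
I_j=\big[\lambda_j-\sqrt{\tau\lambda_j},\ \lambda_j+\sqrt{\tau\lambda_j}\big].
$$
For $i<j$, the intervals $I_i$ and $I_j$ meet if and only if $\sqrt{\lambda_j}-\sqrt{\lambda_i}\le\sqrt\tau$. The number in (a) is therefore the number of components of $I=\bigcup_jI_j$.

Let $\mathcal Q_s=\{b:b'D(s)b\le0\}$. This set is empty for $s\notin I$. For $s\in I$, it contains the projectivized span of $\{e_j:s\in I_j\}$, which is connected. Any other point of $\mathcal Q_s$ is joined to that span within $\mathcal Q_s$ by shrinking its remaining coordinates to zero. Hence $\mathcal Q_s$ is connected.

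Since $e_j\in\mathcal Q_s$ for all $s\in I_j$, the union of the $\mathcal Q_s$ over $s\in I_j$ is connected. Overlapping intervals share some $\mathcal Q_s$. Thus $\mathcal L_J=\bigcup_{s\in J}\mathcal Q_s$ is connected for each component $J$ of $I$. It is compact because $J$ is compact.

For fixed $b$, the function $s\mapsto b'D(s)b$ is convex. The set $\{s:b\in\mathcal Q_s\}$ is therefore an interval, and it lies in one component of $I$. Hence the sets $\mathcal L_J$ are disjoint. By (2), they are the components of $\mathcal L$.

**(b)** The subspace meets $\mathcal L$ if and only if $O'D(s)O$ fails to be positive definite for some $s$. This matrix is positive definite for large $s$. By continuity of its smallest eigenvalue, it fails to be positive definite somewhere if and only if it is singular somewhere.

For $H_\theta$, take $O$ orthonormal and let $n=\theta n_0+n_1$. The matrix inside the adjugate in $f$ is $\Omega^{1/2}D(s)\Omega^{1/2}$. Hence
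$$
f(s,\theta)=\det\Omega\cdot n'\operatorname{adj}(D(s))\,n=\det\Omega\cdot|n|^2\det(O'D(s)O).
$$

**(c)** If two intervals $I_j$ share a point $s$, then $\mathcal Q_s$ contains a projective line. Such a line meets every hyperplane, so $\Theta_{LM}=\mathbb R$.

If $\mathcal L$ meets $\mathcal Z$, then again $\Theta_{LM}=\mathbb R$. Otherwise, $\vartheta(\mathcal L)$ is a union of at most $p+1$ connected subsets of the circle. Removing $\infty$ leaves at most $p+2$ intervals.

To attain the bound, choose an orthonormal basis $e_0,\dots,e_p$ outside $\mathcal Z$ whose values $\vartheta(e_j)$ are distinct, with $\vartheta(e_0)=\infty$. A generic basis with $e_0\in H_\infty$ has these properties. Replace $W$ by $tW$, which multiplies $LM$ by $t$. By (1), $LM$ vanishes exactly at the $e_j$. For large $t$, the components of $\mathcal L$ are therefore small neighborhoods of these points. Their images are $p+1$ disjoint arcs, and one has $\infty$ in its interior.

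**(d)** The polynomial $f$ has degree $2p$ in $s$ and at most $2$ in $\theta$. Its leading coefficient in $s$ is $\det\Omega\cdot n'\operatorname{adj}(W^{-1})n$, which is positive for every real $\theta$. The number of real roots of $f(\cdot,\theta)$ is therefore constant on any interval where the discriminant does not vanish. The discriminant is homogeneous of degree $4p-2$ in the coefficients, so its degree in $\theta$ is at most $8p-4$.

If it vanishes identically, replace $f$ by the product of its distinct irreducible factors that involve $s$. The leading coefficient in $s$ of every factor divides that of $f$, so it has no real zero. The replacement thus has the same real roots in $s$ for each real $\theta$. Its degrees are no larger, and its discriminant is not identically zero. The same argument applies. ∎

### A.2 Proof of Lemma 1

**(a)** By Fan (1949), $\Lambda(A)$ is the maximum of $\operatorname{tr}(PA)$ over orthogonal projections $P$ of rank $p$. Thus
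$$
\Lambda(\xi\xi'+M)=\max_P\big\{|P\xi|^2+\operatorname{tr}(PM)\big\},
$$
which is jointly convex in $(\xi,M)$. It follows that the standard normal density times $\mathbf 1\{\Lambda(\xi\xi'+M)\le t\}$ is log-concave in $(\xi,M,t)$.

Prékopa (1973) shows that integrating a log-concave function over some of its arguments leaves a log-concave function. Hence
$$
F(M,t)=\Pr\big(\Lambda(\xi\xi'+M)\le t\big)
$$
is log-concave. The epigraph of $c$ is $\{F\ge1-\alpha\}$, so it is convex. The two inequalities follow from $0\le\operatorname{tr}(P\Delta)\le\operatorname{tr}\Delta$.

**(c)** Let $M=\operatorname{diag}(\mu,0)$, $Q_1=\sum_{i\le p}\xi_i^2$, and $Q_0=|\xi|^2-Q_1$. Taking $P$ to project on the first $p$ coordinates, and bounding $\Lambda$ by the trace, gives
$$
Q_1\le\Lambda(\xi\xi'+M)-\operatorname{tr}M\le|\xi|^2 .
$$
The second inequality is an equality if some $\mu_i=0$, because $\xi\xi'+M$ then has rank at most $p$.

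If all $\mu_i$ equal $x>0$, the middle term is $\ell_+-x$, where $\ell_+$ is the larger eigenvalue of
$$
\begin{pmatrix}Q_1+x&\sqrt{Q_0Q_1}\\ \sqrt{Q_0Q_1}&Q_0\end{pmatrix}.
$$
For $z>0$, this gives
$$
\Pr(LR\le z\mid\mu)=\Pr\Big(\frac{Q_1}{z}+\frac{Q_0}{z+x}\le1\Big). \tag{5}
$$
The right side tends to $G_p(z)$ as $x\to\infty$, so $\kappa(x,\dots,x)\to q_p$.

**(b)** Let $\mu>0$, $M=\operatorname{diag}(\mu,0)$, and $M'=M+\delta\iota_i\iota_i'$ with $\delta>0$ and $i\le p$. Take $\xi$ with no zero coordinate, and let $P$ project on $p$ leading eigenvectors of $A=\xi\xi'+M$.

The matrix $A$ has rank $p+1$, and its range contains $\iota_i$. If $P\iota_i=0$, then $\iota_i$ is an eigenvector of $A$. This is impossible, because $A\iota_i=\xi_i\xi+\mu_i\iota_i$ has nonzero last coordinate. Therefore
$$
\Lambda(\xi\xi'+M')\ge\Lambda(A)+\delta|P\iota_i|^2>\Lambda(A).
$$

The convex function $\xi\mapsto\Lambda(\xi\xi'+M)$ has null level sets above its minimum, and $c(M)$ exceeds that minimum by (c). Thus $K=\{\xi:\Lambda(\xi\xi'+M)\le c(M)\}$ has probability exactly $1-\alpha$. It is a compact convex set with the origin in its interior, so it has a boundary point with no zero coordinate.

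Near that point, $\Lambda(\xi\xi'+M')>c(M)$. Hence $\{\Lambda(\xi\xi'+M')\le c(M)\}$ is contained in $K$ and omits a nonempty open subset of $K$. Its probability is below $1-\alpha$, so $c(M')>c(M)$.

**(d)** The right side of (5) is the Gaussian measure of an ellipsoid. Rescaling the ellipsoid to the unit ball shows that this measure is real analytic for $z,x>0$. Its derivative in $z$ is positive, because increasing $z$ lengthens every axis. By the implicit function theorem, $\kappa$ is analytic.

If $\kappa$ were affine on an interval, it would be affine on $(0,\infty)$. By (c) it is bounded and nonconstant, so this is impossible. Convexity is therefore strict. ∎

### A.3 Proof of Lemma 2

Suppose first that all $b_j\ne0$ and all $g_j>0$. Cramer's rule gives
$$
m_b(x):=\sum_j\frac{b_j^2}{\lambda_j-x}=\frac{\det(T'T-xI)}{\det(W-xI)}. \tag{6}
$$
On $(\lambda_{i-1},\lambda_i)$, the function $m_b$ increases from $-\infty$ to $+\infty$, and its zero is $\mu_i(b)$. At $x=\mu_i(b)$,
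$$
\sum_j\frac{g_j^2b_j^2}{\lambda_j-x}=\sum_j\frac{(g_j^2-g_i^2)\,b_j^2}{\lambda_j-x}\le0,
$$
because every term on the right is nonpositive. The zero of $m_{\tilde b}$ in this interval is therefore at least $\mu_i(b)$. The general case follows by continuity.

Next,
$$
AR(b)-AR(\tilde b)=\frac{\sum_{i<j}b_i^2b_j^2(g_i^2-g_j^2)(\lambda_j-\lambda_i)}{\sum_jg_j^2b_j^2}.
$$
This is positive unless $g_j$ is constant on $\{j:b_j\ne0\}$, in which case $\tilde b$ is proportional to $b$. When it is positive, (3) shows that some $\mu_i$ strictly increases. Lemma 1(b) and (4) complete the proof. ∎

### A.4 Proofs of Theorem 2 and Corollary 1

**Theorem 2.** We have $\mu_i(e_j)=\lambda_{i-1}$ for $i\le j$ and $\mu_i(e_j)=\lambda_i$ for $i>j$. Lemma 1(b) gives the strict ordering, and $\psi_0=\kappa(\mu(e_0))>0$.

For $j\ge1$, the vector $\mu(e_j)$ does not involve $\lambda_j$. By (4), the equation $\psi_j=0$ determines $\lambda_j$ from the other eigenvalues. The eigenvalues have a joint density, so this event has probability zero.

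By (3), $\mu(b)\ge\mu(e_p)$ for every $b$. This proves (a).

For (b), take $b_-\in E_-$. The orthogonal complement of $b_-$ contains $E_+$, so $\mu_i(b_-)=\lambda_i$ for $i>r$. With (3), this gives $\mu(b_-)\ge\mu(e_r)$ and $\psi(b_-)\ge\psi_r>0$. Similarly, $\mu(b_+)\le\mu(e_{r+1})$ and $\psi(b_+)\le\psi_{r+1}<0$ for $b_+\in E_+$.

For $0\le t'<t$, apply Lemma 2 to $b_-+tb_+$, with $g_j=1$ for $j\le r$ and $g_j=t'/t$ for $j>r$. It shows that $\psi(b_-+tb_+)$ is strictly decreasing in $t$. This function starts positive and tends to $\psi(b_+)<0$, so it has a unique zero. Strict monotonicity and joint continuity make the zero continuous. Every point outside $E_+$ has the form $b_-+tb_+$, which proves (b).

By (6), $\psi$ depends only on the squares $b_j^2$. Hence $\rho$ is unchanged when either argument changes sign. By compactness, $\rho$ lies between two positive constants. The map
$$
b_-+tb_+\ \mapsto\ b_-+\frac{t}{\rho(b_-,b_+)}\,b_+
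$$
therefore extends by the identity on $E_-$ and $E_+$ to a homeomorphism of $\mathbb P$. It carries $\mathcal C$ onto $\{\sum_{j>r}b_j^2\le\sum_{j\le r}b_j^2\}$. Dividing each $b_j$ by $|\lambda_j-z|^{1/2}$ maps this set onto $\{AR\le z\}$, which proves (c).

For (d), let $y\perp e_0$ be nonzero. The function $\psi(e_0+ty)$ is even in $t$. By Lemma 2 it is strictly decreasing in $|t|$, with limit $\psi(y)$. This proves the claim. ∎

**Corollary 1.** Let $\mathcal C^\circ=\{\psi>0\}$. If this open set meets $H_\theta$, it contains a finite point of $H_\theta$, so $\theta\in\Theta_{CLR}$.

If $\psi_1>0$, then $\mathcal C^\circ$ contains the projective line through $e_0$ and $e_1$. This line meets every hyperplane, so $\Theta_{CLR}=\mathbb R$.

Suppose $\psi_1<0$. By Theorem 2(b), $\mathcal C^\circ$ is connected and its closure is $\mathcal C$. If $\mathcal C^\circ$ meets $\mathcal Z$, then $\Theta_{CLR}=\mathbb R$. Otherwise, $\mathcal C\setminus\mathcal Z$ lies between $\mathcal C^\circ$ and its closure, so it is connected. Its image under $\vartheta$ is a connected subset of the circle, and $\Theta_{CLR}$ is this image with $\infty$ removed. ∎

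### A.5 Proof of Proposition 1

Define $\kappa_\infty(x)=\lim_{N\to\infty}\kappa(x,N,\dots,N)$. By Lemma 1, this limit exists and is convex, with values in $[q_p,q_k]$. Moreover, $\kappa(\mu)\to\kappa_\infty(x)$ whenever $\mu_1\to x$ and the other coordinates diverge. Lemma 1(c) gives $\kappa_\infty(0)=q_k$ and $\kappa_\infty(x)\to q_p$ as $x\to\infty$. Hence $\kappa_\infty$ is not affine on $(0,\infty)$.

The intervals $[x,x+\kappa_\infty(x)]$, $x>0$, have length at least $q_p$. If $\kappa_\infty$ were affine on each, it would be affine on $(0,\infty)$. We can therefore choose $\lambda_0>0$ such that $\kappa_\infty$ is not affine on $[\lambda_0,\lambda_0+\Delta]$, where $\Delta=\kappa_\infty(\lambda_0)$. The midpoint inequality on this interval is strict, so there is $y>0$ with
$$
2\kappa_\infty(\lambda_0+\Delta/2)-\Delta<y^2<\kappa_\infty(\lambda_0+\Delta). \tag{7}
$$

Choose $W$ with $e_0$ proportional to $n_0$, and with eigenvalues
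$$
\lambda_j=jN\ \ (j\ge2),\qquad \lambda_1=\lambda_0+\kappa(\lambda_0,\lambda_2,\dots,\lambda_p).
$$
Then $\psi_1=0$, and $\lambda_1\to\lambda_0+\Delta$ as $N\to\infty$. Set $b^{(1)}=e_0+y\lambda_2^{-1/2}e_2$. Direct calculation and (6) give the following limits:

- At $b^{(1)}$, we have $LR\to y^2$ and $\mu_1\to\lambda_0+\Delta$.
- At $b^{(1)}+e_1$, we have $LR\to(\Delta+y^2)/2$ and $\mu_1\to\lambda_0+\Delta/2$.

In both cases $\mu_i\ge\lambda_i-LR\to\infty$ for $i\ge2$, by (3). By (7), we can fix $N$ so large that
$$
\psi(b^{(1)})>0>\psi(b^{(1)}+e_1).
$$

Let $b^{(2)}=\delta e_0+e_1$ with $\delta>0$. The proof of Theorem 2(d) gives $\psi(b^{(2)})>\psi_1=0$. For small $\delta$, we also have $\psi(b^{(1)}+b^{(2)})<0$.

Now raise $\lambda_1$ slightly. The three strict inequalities persist, and $\psi_1$ becomes negative. Thus $r=0$, and $\mathcal C$ avoids $E_+=H_\infty$. The confidence set for $\beta$ is therefore bounded.

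Both $b^{(1)}$ and $b^{(2)}$ have positive $e_0$ coordinate. Their sum thus represents a point on the segment joining the corresponding values of $\beta$. The endpoints are accepted and this point is rejected. These inequalities, and the inequality $\max_{H_\infty}\psi<0$, persist under small changes in the data. ∎

### A.6 Proof of Proposition 2

Write $\bar\lambda=(\lambda_1,\dots,\lambda_p)$ and $\phi(z)=c(\bar\lambda-z\iota_1)-\sum_{i\ge1}\lambda_i$. The function $\phi$ is nonincreasing. On $[0,\lambda_1-\lambda_0]$, it decreases strictly from $\psi_0>0$ to $\psi_1<0$. Its unique zero is $z_+$.

Since $\mu(b)\le\bar\lambda$, we have $\kappa(\mu(b))\ge z_-$. This gives the inner inclusion.

For the outer inclusion, let $z=LR(b)>0$. By (3), $\mu(b)$ is a convex combination of the vectors $\bar\lambda-z\iota_i$. Each of these is a convex combination of $\bar\lambda-z\iota_1$ and the vector obtained from it by exchanging coordinates $1$ and $i$. Convexity and symmetry of $c$ give $\psi(b)\le\phi(z)$, which is negative for $z>z_+$.

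For $b\in\operatorname{span}(e_0,e_1)$, we have $\mu(b)=\bar\lambda-LR(b)\iota_1$. Hence $\mathcal C$ contains a point with $LR=z_+$.

Finally, $h(x)=\kappa(x,\lambda_2,\dots,\lambda_p)$ is convex, so
$$
\frac{z_+-z_-}{z_+}=\frac{h(\lambda_1-z_+)-h(\lambda_1)}{z_+}\le\frac{h(0)-h(\lambda_1-z_+)}{\lambda_1-z_+}\le\frac{q_k-q_p}{\lambda_1-z_+}.\qquad∎
$$

### A.7 Proof of Proposition 3

Let $M=\operatorname{diag}(\mu,0)$, let $\eta$ be the first $p$ coordinates of $\xi$, and let $Q_0=|\xi|^2-|\eta|^2$. The smallest positive eigenvalue $x$ of $\xi\xi'+M$ solves $1+\xi'(M-xI)^{-1}\xi=0$. Equivalently,
$$
Q_0=x\Big(1+\sum_i\frac{\eta_i^2}{\mu_i-x}\Big),\qquad LR=|\eta|^2+Q_0-x .
$$
This is the representation in Londschien (2025). For $\eta_1\ne0$, the first equation maps $x\in(0,\mu_1)$ bijectively onto $Q_0\in(0,\infty)$.

Set $v_i=\eta_i\{\mu_i/(\mu_i-x)\}^{1/2}$. Then
$$
LR=|v|^2,\qquad Q_0=x(1+A),\qquad Q_0+|\eta|^2=x+|v|^2 .
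$$
At fixed $\eta$, we have $\partial Q_0/\partial x=1+B_x$. At fixed $x$, we have $d\eta=\prod_i(1-x/\mu_i)^{1/2}\,dv$. The joint density of $(x,v)$ is therefore $w(x)(1+A)^\nu(1+B_x)$ times the standard normal density of $v$. This proves the first formula.

If $\nu$ is an integer, expand $(1+A)^\nu(1+B_x)$ into homogeneous polynomials in $v$. For such a polynomial $P$ of degree $2j$, polar coordinates give
$$
\mathbb E\big[P(v)\mathbf 1\{|v|^2\le z\}\big]=\mathbb E[P(v)]\,G_{p+2j}(z).
$$
Collecting terms gives the mixture. ∎

### A.8 Proof of Proposition 4

Let $b_*$ maximize $\psi$ over the unit vectors of $H$. If $H$ meets $\mathcal C$, then $\psi(b_*)\ge0$. Hence $LR(b_*)\le q_k$ and $b_*\in\mathcal E$.

Write $M(b)=TT'=\bar R(I-bb')\bar R'$, and let $G$ be a subgradient of $c$ at $M(b_*)$. Lemma 1(a) gives $0\preceq G\preceq I$. Therefore $\Gamma=\bar R'G\bar R$ satisfies $0\preceq\Gamma\preceq W$. With $\gamma=b_*'\Gamma b_*\ge0$, every unit $b\in H$ satisfies
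$$
\psi(b)\ge\psi(b_*)-(b'\Gamma b-\gamma).
$$
Since $b_*$ is a maximizer, $b'\Gamma b\ge\gamma$ for all such $b$. The form $\Gamma-\gamma I$ is thus positive semidefinite on $H$, with $b_*$ in its kernel. It follows that
$$
b'\Gamma b-\gamma=(b-b_*)'(\Gamma-\gamma I)(b-b_*)\le\|b-b_*\|_W^2 .
$$
By maximality of $\mathcal N$, some $b\in\mathcal N$ has $\|b-b_*\|_W^2\le\varepsilon$. This point satisfies $\psi(b)\ge-\varepsilon$.

To count the points, we use the projection argument of Dudley (1974), with $H$ carrying the norm $\|\cdot\|_W$. The set $\mathcal E$ lies on the boundary of the convex body $\{b\in H:|b|\le1,\ b'Wb\le\bar z\}$. Move each point of $\mathcal N$ along an outward normal until it reaches the sphere of radius $\sqrt{\bar z}$. Nearest-point projection onto a convex set does not increase distances, so the images remain $\sqrt\varepsilon$ apart.

Open balls of radius $\sqrt\varepsilon/2$ around the images are disjoint and lie in a spherical shell. With $x=2\sqrt{\bar z/\varepsilon}$, a comparison of volumes gives
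$$
|\mathcal N|\le(x+1)^d-\max(x-1,0)^d\le2d(x+1)^{d-1}.
$$

For coverage, condition on $M=TT'$ at the true parameter, and view $LR(\xi)=\Lambda(\xi\xi'+M)-\Lambda(M)$ as a function of $\xi$. The map $t\mapsto\Lambda(t\xi\xi'+M)-\Lambda(M)$ is convex and vanishes at zero. Hence $LR(\xi/\sqrt t)\le LR(\xi)/t$ for $t\ge1$, which gives
$$
\{LR\le t\kappa\}\subseteq\sqrt t\,\{LR\le\kappa\}.
$$
Dilation by $\sqrt t\ge1$ multiplies standard Gaussian measure by at most $t^{k/2}$. Taking $t=1+\varepsilon/\kappa\le1+\varepsilon/q_p$ gives the upper bound. The lower bound follows from $\mathcal C\subseteq\mathcal C_\varepsilon$. ∎
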